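\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\U{\mathcal{U}}
\def\N{\mathcal{N}}
\def\m{\mathfrak{m}}

\begin{document}

\title[Nagata's invariants and the failure of secant flips]{OBSTRUCTED CURVES, NAGATA'S INVARIANTS AND THE FAILURE OF SECANT FLIPS IN DIMENSION AT LEAST THREE}
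\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth complex projective variety of dimension at least three, embedded in $\P^N$ by a sufficiently large even power of an ample line bundle. We prove that $\bl_X\P^N$ is not a Mori dream space, and that the symbolic Rees algebra of the ideal of $X$ is not Noetherian. Thus the chain of flips of secant varieties, found by Thaddeus for curves, cannot be completed for any such $X$, not even for a Veronese threefold. The obstruction is a contractible rational curve whose deformation space encodes a counterexample to Hilbert's fourteenth problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\P^N$ be a smooth variety embedded by a very positive complete linear series, and let $Y=\bl_X\P^N$, with hyperplane class $H$ and exceptional divisor $E$. For a curve of genus at least two, the birational geometry of $Y$ was determined by Thaddeus \cite{Th}, following work of Bertram \cite{Be1}. The classes
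$$
tH-(t-1)E,\qquad t=2,3,\dots
$$
are the walls of a finite chain of flips. At the wall indexed by $t$ one flips the variety $Sec^{t-1}X$ of $t$-secant $(t-1)$-planes, and the last model maps onto a moduli space of rank two bundles. Bertram \cite{Be2} later recognized these transformations as log flips.

Several authors have worked to extend this picture beyond curves. Vermeire \cite{V1,V2} built the first two flips in any dimension under hypotheses on equations and syzygies, and left open whether the process continues. Arcara and Bertram \cite{AB} produced secant flips for K3 surfaces from Bridgeland wall-crossing. Martinez \cite{Mar} did so for Veronese surfaces, by placing $Y$ inside a moduli space of complexes on $\P^2$. His paper also records a conjecture of Bertram on the model that should end the chain.

The question behind these constructions is whether the chain can be run to its end once the embedding is positive enough. Since $Y$ has Picard number two, this amounts to asking whether $Y$ is a Mori dream space \cite{HK}, that is, whether its Cox ring is finitely generated. In this form the question allows singular models, additional walls, and flipping loci other than secant varieties. We show that the answer is nevertheless negative for \emph{every} variety of dimension at least three.\\

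\noindent\textbf{Theorem \ref{main}.} \emph{Let $X$ be a smooth complex projective variety with $\dim X\geq3$ and let $\mathcal A$ be an ample line bundle. For every sufficiently large even integer $d$, the blow-up $Y=\bl_X\P^N$ of the embedding given by $|\mathcal A^{d}|$ has the following properties.}
\begin{enumerate}[(a)]
\item \emph{$Y$ is not a Mori dream space, and the symbolic Rees algebra $\bigoplus_{a\geq0}I_X^{(a)}$ of the homogeneous ideal of $X$ is not Noetherian.}
\item \emph{One of the walls $\Theta=tH-(t-1)E$, $t\geq 2$, cannot be crossed: there is no normal projective variety, isomorphic to $Y$ in codimension one, on which $\Theta$ and $\Theta-\epsilon H$ are both semiample for some rational $\epsilon>0$.}\\
\end{enumerate}

In particular $Y$ is not log Fano \cite[Corollary 1.3.2]{BCHM}. The theorem applies to the Veronese varieties $\nu_d(\P^n)$ for each $n\geq3$, so the program of \cite{Mar} already fails one dimension higher. Many blow-ups are known not to be Mori dream spaces, for instance along general points \cite{Na,Mu}, along certain space curves \cite{Cu}, or at a point of a toric variety \cite{GNW,CT}. Those examples are chosen for the purpose. Here $X$ is arbitrary and the embedding is as positive as one likes.

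Stability conditions play no role in the proof. We detect the failure of finite generation in the formal neighborhood of a single rational curve. In Section \ref{prelim} we single out deformations \emph{of Nagata type}, whose obstructions include the equations $\beta_i\lambda_i(\alpha)=0$ for nine generic linear forms $\lambda_i$ in three variables. The local result is:\\

\noindent\textbf{Theorem \ref{criterion}.} \emph{Let $B$ be a smooth rational curve in a smooth quasi-projective variety $Y^\circ$. Assume that the summands of $N_{B/Y^\circ}$ have degrees in $\{0,-1,-2\}$, that $B$ has an embedded deformation of Nagata type, and that $B$ is a connected component of a fiber of a morphism from $Y^\circ$ to an affine space. Then $\bigoplus_{a\geq0}H^0(Y^\circ,\mathcal H^{-a})$ is not finitely generated, for any line bundle $\mathcal H$ of positive degree on $B$.}\\

To find such a curve in $Y$, we first exhibit a sheaf on $X$ with a deformation of Nagata type. This property is passed to a vector bundle on a threefold in $X$, and then to a curve $C\subset X$ of very large genus. A Cayley--Bacharach divisor of $2t$ points on $C$ spans a $\P^{2t-2}$, and $B$ is the strict transform of a rational normal curve through these points. It is contracted by determinantal sections of multiples of $tH-(t-1)E$.

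Several ingredients are borrowed. The non-finitely generated ring at the bottom of the argument is Mukai's version \cite{Mu} of Nagata's example \cite{Na}, and derivations of the kind we use go back to Roberts \cite{Ro}. Lemma \ref{normalform} extends Reid's description of $(0,-2)$-curves on threefolds \cite{Re}. Moving a singularity from one deformation problem to another is the method of Vakil \cite{Va}, and the passage from bundles to curves is familiar from liaison theory \cite{MDP}. The determinants are those of \cite{EKS,LO}, and we separate bundles by Kronecker modules as in \cite{ACK}.\\

\textbf{Notation.} We work over $\C$, with the following conventions.
\begin{itemize}
\item $\P(W)$ is the space of lines in a vector space $W$.
\item $X$ is a smooth connected projective variety of dimension $n\geq3$ with a very ample line bundle $\O(1)$, and $U=H^0(X,\O(1))$. Castelnuovo--Mumford regularity refers to $\O(1)$.
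\item Ext groups and deformations of sheaves are taken on $X$, also for sheaves supported on a subvariety.
\item $\I_C$ is the ideal sheaf of a subscheme $C\subset X$, and $\m$ is the maximal ideal of the local ring at hand.
\item A deformation over a complete local ring $R$ is a compatible system of deformations over the rings $R/\m^k$. The \emph{hull} of an object is the base ring of its miniversal deformation. For a subscheme, it is the complete local ring of the Hilbert scheme.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Nagata's action}
Call a complex matrix $\lambda=(\lambda_{ij})$, $1\le i\le9$, $0\le j\le2$, \emph{generic} if its entries are algebraically independent over $\Q$. Given such a matrix, let $\N\subset\C[\beta_1,\dots,\beta_9,\gamma_1,\dots,\gamma_9]$ be the common kernel of the derivations
$$
\partial_j=\sum_{i=1}^9\lambda_{ij}\beta_i\frac{\partial}{\partial\gamma_i},\qquad j=0,1,2.
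$$
This is the ring of invariants of a linear action of $\mathbb G_a^3$. It is bigraded by the degrees in $\beta$ and $\gamma$.

\begin{theorem}[Mukai, \cite{Mu}]\label{mukai}
The algebra $\N$ is not finitely generated.
\end{theorem}

Mukai's statement is for a very general $\lambda$. It then holds for all generic matrices, because these are conjugate under the automorphisms of the field $\C$. We put
$$
T=\C[[\alpha_0,\alpha_1,\alpha_2,\beta_1,\dots,\beta_9]]/(\nu_1,\dots,\nu_9),\qquad \nu_i=\beta_i\sum_j\lambda_{ij}\alpha_j.
$$

\begin{definition}
A local homomorphism $\sigma\colon R\to T$ is of Nagata type if there are elements $a_j,b_i,l_{ij}\in R$ such that $b_i\sum_jl_{ij}a_j=0$ for all $i$, and
$$
\sigma(a_j)\equiv\alpha_j,\quad\sigma(b_i)\equiv\beta_i\pmod{\m^2},\qquad l_{ij}\equiv\lambda_{ij}\pmod\m.
$$
A deformation over $T$ of a sheaf or a subscheme is of Nagata type if a homomorphism from the hull to $T$ which induces it is of Nagata type.
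\end{definition}

\begin{proposition}\label{kernel}
Let $P$ be a power series ring over $\C$ and $f_1,\dots,f_m\in\m$. Let $K$ be the kernel of $\partial_f=\sum f_i\,\partial/\partial w_i$ on $P[w_1,\dots,w_m]$, graded by the degree in $w$. If there is a homomorphism $P/(f)\to T$ of Nagata type, then no Veronese subring of $K$ is Noetherian.
\end{proposition}

\begin{proof}
Lift the homomorphism to $\sigma\colon P\to\C[[\alpha,\beta]]$, and lift $a_j,b_i,l_{ij}$ to $P$. In terms of column vectors, there are matrices $M$ and $M'$ with
$$
\Big(b_i\sum_jl_{ij}a_j\Big)_i=Mf,\qquad\sigma(f)=M'\nu.
$$
Apply $\sigma$ to the first equation and compare quadratic terms. As the $\nu_i$ are linearly independent, $\sigma(M)M'$ is the identity modulo $\m$.

Extend $\sigma$ by $\sigma(w)=M'\gamma$. It then intertwines $\partial_f$ with $\sum\nu_i\,\partial/\partial\gamma_i=\sum\alpha_j\partial_j$. If an element is killed by $\sum\alpha_j\partial_j$, its value at $\alpha=0$ is killed by each $\partial_j$. Setting $\alpha=0$ therefore gives a graded homomorphism
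$$
\bar\sigma\colon K\to\widehat\N:=\bigcap_j\ker\big(\partial_j\colon\C[[\beta]][\gamma]\to\C[[\beta]][\gamma]\big).
$$
We claim that $\bar\sigma$ is surjective. Its image contains $\bar\sigma(P)=\C[[\beta]]$. The ring $\N$ is spanned by bihomogeneous elements $p(\lambda;\beta,\gamma)$ with coefficients in $\Q[\lambda]$. Since $\lambda$ is generic, the equations $\partial_jp=0$ hold identically in $\lambda$. By the chain rule $p(l;b,Mw)$ lies in $K$, and its image is $p$ plus terms of higher order in $\beta$. So in each $\gamma$-degree the image of $\bar\sigma$ is dense in $\widehat\N$ for the $\beta$-adic topology of the ambient finite free $\C[[\beta]]$-module. It is also closed, being a submodule. This proves the claim.

Suppose that the $h$-th Veronese subring $K^{(h)}$ is Noetherian. Each nonzero module $\bigoplus_{j\equiv i \bmod h}K_j$ embeds in $K^{(h)}$, by multiplication with the $(h-1)$-st power of one of its nonzero elements. Hence $K$ is Noetherian, and so is $\widehat\N$. The ideal of $\widehat\N$ generated by the irrelevant ideal $\N_+$ is then generated by finitely many bihomogeneous elements of $\N_+$. Taking bihomogeneous components, we see that they generate the ideal $\N_+$, and hence the algebra $\N$. This contradicts Theorem \ref{mukai}.
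\end{proof}

\subsection{Passing between deformation problems}
Being of Nagata type depends only on $\sigma$ modulo $\m^2$. Moreover, if a composition $R'\to R\to T$ is of Nagata type, so is $R\to T$. This gives the following principle.

\begin{lemma}\label{transfer}
Let $\xi_T$ and $\eta_T$ be deformations over $T$ of two objects $\xi$ and $\eta$, and let $R\to T$ be a homomorphism from the hull of $\xi$ inducing $\xi_T$. Suppose that some deformation of $\eta$ over $R$ pulls back to $\eta_T$ modulo $\m^2$. If $\eta_T$ is of Nagata type, then so is $\xi_T$. \qed
\end{lemma}

We recall some facts from \cite{FIM,Man}. The deformations of a coherent sheaf $\F$ are governed by the differential graded Lie algebra $A^{0,*}(X,\mathcal End\,\F^\bullet)$, where $\F^\bullet$ is any bounded complex of vector bundles quasi-isomorphic to a shift of $\F$. The hull is cut out in the completion of $\Ext^1(\F,\F)$ at $0$ by the Kuranishi map
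$$
\kappa(\xi)=\xi\circ\xi+(\text{higher order terms})\in\Ext^2(\F,\F).
$$
If $\F$ is a direct sum, the choices made in constructing $\kappa$ can be made block by block, so $\kappa$ may be taken equivariant for the torus that rescales the summands. Finally, a morphism of differential graded Lie algebras which is bijective on $H^1$ and injective on $H^2$ induces an isomorphism of hulls.

\begin{lemma}\label{triangle}
Let $0\to\F'\to\F\to\F''\to0$ be an exact sequence of coherent sheaves which extends to an exact sequence of deformations $\F'_T,\F_T,\F''_T$ over $T$.
\begin{enumerate}[(a)]
\item If $\Ext^i(\F'',\F)=0$ for $i=1,2$ and $\F''_T$ is of Nagata type, then so is $\F'_T$.
\item If $\Ext^i(\F,\F')=0$ for $i=1,2$ and $\F'_T$ is of Nagata type, then so is $\F''_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\xrightarrow{\iota}G\xrightarrow{\pi}Q$ be the triangle $\F''[-1]\to\F'\to\F$ in case (a), and $\F\to\F''\to\F'[1]$ in case (b). The hypothesis says that $\Hom(P,Q)=\Ext^1(P,Q)=0$. Represent $G$ by a bounded complex of vector bundles, and $P$ by a subcomplex of subbundles. Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak p\subset\mathfrak g$ the subalgebra preserving $P$. Since $H^i(\mathfrak g/\mathfrak p)=\Ext^i(P,Q)$, the algebras $\mathfrak p$ and $\mathfrak g$ have the same hull. As $\mathfrak p$ acts on $P$ and $Q$, we obtain deformations of $P$ and $Q$ over the hull of $G$.

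On tangent spaces, a class $\xi\in\Ext^1(G,G)$ is sent to classes satisfying $\iota\xi_P=\xi\iota$ and $\xi_Q\pi=\pi\xi$. These equations determine $\xi_P$ and $\xi_Q$, because $\Hom(P,Q)=0$. They also hold for the Kodaira--Spencer classes of the given deformations. So Lemma \ref{transfer} applies.
\end{proof}

\section{Rational Curves and Finite Generation}

In this section $B\cong\P^1$ is a curve in a smooth quasi-projective variety $Y^\circ$, with normal bundle
$$
N_B=\O^{m_0}\oplus\O(-1)^{m_1}\oplus\O(-2)^{m_2},
$$
and $\widehat Y$ is the formal completion along $B$. We first show that $\widehat Y$ is built from the equations of the Hilbert scheme at $[B]$. Let $s_0,s_1$ be coordinates on $\P^1$. Let $\mathbb V$ be the total space of $\O^{m_0}\oplus\O(-1)^{m_1}\oplus\O(-1)^{2m_2}$, with fiber coordinates $y_j$, $z_j$ and $\psi_{0i},\psi_{1i}$.

\begin{lemma}\label{normalform}
There are $f_1,\dots,f_{m_2}\in\m^2\subset\C[[y]]$ such that $\widehat Y$ is isomorphic to the subscheme
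\begin{equation}\label{model}
s_0\psi_{0i}+s_1\psi_{1i}=f_i(y),\qquad i=1,\dots,m_2,
\end{equation}
of the completion of $\mathbb V$ along its zero section. The hull of $B\subset Y^\circ$ is $\C[[y]]/(f)$, and $\Pic\widehat Y=\Pic B$.
\end{lemma}

\begin{proof}
Let $\I$ be the ideal of $B$. The sheaves $\I^j/\I^{j+1}=\Sym^jN_B^*$ are sums of line bundles of nonnegative degree. Hence $\Pic\widehat Y=\Pic B$, and for $k\geq-1$ every section of $(\I^j/\I^{j+1})(k)$ lifts to a section of $\I^j(k)$ on $\widehat Y$. Let
$$
\bar y_j\in H^0(N_B^*),\qquad\bar z_j\in H^0(N_B^*(-1)),\qquad\bar w_i\in H^0(N_B^*(-2))
$$
be the inclusions of the summands. Lift $s_0$, $s_1$, $\bar y_j$, $\bar z_j$, $s_1\bar w_i$ and $-s_0\bar w_i$ to sections $s_0$, $s_1$, $y_j$, $z_j$, $\psi_{0i}$ and $\psi_{1i}$ on $\widehat Y$. Then $s_0\psi_{0i}+s_1\psi_{1i}\in H^0(\I^2)$.

A section of $\Sym^jN_B^*$ is a form of degree $j$ in $\bar y$, plus a section of a sum of line bundles of positive degree. The latter can be written $s_0\chi_0+s_1\chi_1$, with $\chi_0,\chi_1$ sections of $(\Sym^jN_B^*)(-1)$. Correcting $\psi_{0i}$ and $\psi_{1i}$ successively for $j=2,3,\dots$, we reach \eqref{model} in the limit. Our sections now map $\widehat Y$ to the formally smooth formal scheme defined by \eqref{model}. The map is an isomorphism on $B$ and on conormal bundles, so it is an isomorphism.

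A deformation of $B$ over an Artin ring $R$ is identified with $\P^1_R$ by $(s_0:s_1)$. On it the $y_j$ are constant, while $z$ and $\psi$ vanish because they are sections of $\O(-1)$. So it is the same as a solution of $f(y)=0$ in the maximal ideal of $R$.
\end{proof}

\begin{theorem}\label{criterion}
Let $B$ be a smooth rational curve in a smooth quasi-projective variety $Y^\circ$. Assume that
\begin{enumerate}[(a)]
\item the summands of $N_{B/Y^\circ}$ have degrees in $\{0,-1,-2\}$;
\item $B$ has an embedded deformation of Nagata type;
\item as a set, $B$ is a connected component of a fiber of a morphism $Y^\circ\to\mathbb A^m$.
\end{enumerate}
Then $\bigoplus_{a\geq0}H^0(Y^\circ,\mathcal H^{-a})$ is not finitely generated, for any line bundle $\mathcal H$ of positive degree on $B$.
\end{theorem}

\begin{proof}
Suppose that it is. Let $\widehat\O$ be the complete local ring of $\mathbb A^m$ at the image of $B$. By \cite[5.5.1]{EGA}, the scheme $Y^\circ\times_{\mathbb A^m}\Spec\widehat\O$ has an open and closed subscheme which is proper over $\widehat\O$ and whose closed fiber is supported on $B$. By flat base change and the theorem on formal functions,
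$$
\mathcal S=\bigoplus_{a\geq0}H^0(\widehat Y,\mathcal H^{-a})
$$
is a direct factor of the ring $\bigoplus_aH^0(Y^\circ,\mathcal H^{-a})\otimes_{\C[\mathbb A^m]}\widehat\O$. Hence $\mathcal S$ is Noetherian.

On $\widehat Y$ we have $\mathcal H\cong\O(h)$ with $h>0$. The equations \eqref{model} are preserved by $SL_2$, acting on $(s_0,s_1)$ and dually on each pair $(\psi_{0i},\psi_{1i})$. Every graded piece of $\mathcal S$ is an inverse limit of finite-dimensional representations. Averaging over $SU(2)$ gives a projection $\mathcal S\to\mathcal S^{SL_2}$ which is linear over $\mathcal S^{SL_2}$. Therefore $\mathcal S^{SL_2}$ is Noetherian.

We compute this ring by restricting to $(s_0,s_1)=(1,0)$. There $\psi_{0i}=f_i(y)$, and $y$, $z$, $w_i=\psi_{1i}$ are coordinates. The stabilizer of $(1,0)$ acts by $w\mapsto w+\tau f(y)$, $\tau\in\C$. Taking the diagonal torus into account as well, an invariant section of $\O(-k)$ is the same as a power series in $y,z,w$ which is killed by $\partial_f$ and has weight $k$, where $y,z,w$ have weights $0,1,2$. Thus $\mathcal S^{SL_2}$ is the part of $K[z]$ of weight divisible by $h$, with $K$ as in Proposition \ref{kernel}. Setting $z=0$, we find that a Veronese subring of $K$ is Noetherian. By (b) and Lemma \ref{normalform}, this contradicts Proposition \ref{kernel}.
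\end{proof}

\section{Obstructed Sheaves and Curves}\label{curves}

Fix a smooth threefold $Z\subset X$ cut out by $n-3$ members of $|\O(1)|$, and a smooth surface $S\in|\O_Z(1)|$.

\subsection{A sheaf and a bundle}
The generic matrix $\lambda$ is chosen in the next proof, and stays fixed afterwards.

\begin{proposition}\label{sheaf}
For some generic $\lambda$, there is a coherent sheaf $\F_T$ on $Z\times\Spec T$, flat over $T$ and with determinant $\O_Z(1)$, which is of Nagata type as a deformation of sheaves on $X$.
\end{proposition}

\begin{proof}
Let $\Xi\subset S$ consist of $h^0(\O_S(1))-3$ general points, and let $x_0,x_1,x_2$ be a basis of the sections of $\O_S(1)$ vanishing on $\Xi$. Projecting a nonplanar surface from a general point of itself gives a surface, so $(x_0:x_1:x_2)$ maps $S$ dominantly to $\P^2$. We may therefore choose distinct points $q_1,\dots,q_9\in S\setminus\Xi$, and trivializations of $\O(1)$ at them, for which the matrix $\lambda_{ij}=x_j(q_i)$ is generic. Let $\Gamma\subset S$ be a smooth hypersurface section of large degree through $\Xi$ and the $q_i$. Then $H^0(\O_S(1))=H^0(\O_\Gamma(1))$, so $x_0,x_1,x_2$ is a basis of the sections of $\mathcal M=\O_\Gamma(1)(-\Xi)$. Put
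$$
\F=\O_S\oplus\mathcal L\oplus\bigoplus_{i=1}^9\O_{q_i},\qquad\mathcal L=\mathcal M^{-1}\otimes\O_\Gamma(\Gamma).
$$
The sheaves $\mathcal L$ and $\O_S$ have depths $1$ and $2$ at $q_i$. Using the connecting maps of $0\to\O_S\to\O_S(\Gamma)\to\O_\Gamma(\Gamma)\to0$, we find
\begin{align*}
\Ext^1(\O_{q_i},\mathcal L)&=\C\epsilon_i, & \Ext^1(\mathcal L,\O_S)&=\Hom(\mathcal L,\O_\Gamma(\Gamma))=\langle x_0,x_1,x_2\rangle,\\
\Ext^1(\O_{q_i},\O_S)&=0, & \Ext^2(\O_{q_i},\O_S)&=\Ext^1(\O_{q_i},\O_\Gamma(\Gamma))=\C\eta_i.
\end{align*}
After scaling $\eta_i$ we have $x_j\circ\epsilon_i=\lambda_{ij}\eta_i$. The same formulas hold for Ext groups on $Z$.

On $Z\times\Spec T$, the class $\sum\beta_i\epsilon_i$ defines an extension $\F'_T$ of $\bigoplus\O_{q_i}\otimes T$ by $\mathcal L\otimes T$. The obstruction to lifting $\sum\alpha_jx_j$ to an extension of $\F'_T$ by $\O_S\otimes T$ is $\sum\nu_i\eta_i=0$. Let $\F_T$ be the resulting extension. It is a deformation of $\F$ with Kodaira--Spencer class $\sum\alpha_jx_j+\sum\beta_i\epsilon_i$. Its determinant is $\O_Z(S)$, since it is an iterated extension of constant families.

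Choose coordinates on $\Ext^1(\F,\F)$ adapted to its decomposition into blocks, and let $a_j,b_i$ be those dual to $x_j,\epsilon_i$. Let $\kappa_i$ be the component along $\eta_i$ of an equivariant Kuranishi map. By equivariance under rescaling $\O_{q_i}$, each monomial of $\kappa_i$ contains a coordinate of a block $\Ext^1(\O_{q_i},\mathcal G)$, where $\mathcal G$ is a summand other than $\O_{q_i}$. The only such coordinate is $b_i$. By equivariance under rescaling $\O_S$, each monomial also contains a coordinate of a block $\Ext^1(\mathcal G,\O_S)$ with $\mathcal G\neq\O_S$, and so one of the $a_j$. Thus
$$
\kappa_i=b_i\sum_jl_{ij}a_j
$$
for some power series $l_{ij}$. The quadratic term of $\kappa$ gives $l_{ij}(0)=\lambda_{ij}$. Since $\kappa_i$ vanishes in the hull, $\F_T$ is of Nagata type.
\end{proof}

We will use the following vanishing. If $\mathcal G$ is a coherent sheaf on $X$ and $\mathcal P$ is a vector bundle on $Z$, then
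\begin{equation}\label{vanishing}
\Ext^i(\mathcal G,\mathcal P(-j))=0\qquad\text{for }i\le2\text{ and }j\gg0.
\end{equation}
Indeed, by Serre duality and Serre vanishing the dual group is $H^0(\mathcal Ext^{n-i}(\mathcal P,\mathcal G\otimes\omega_X)(j))$, and $\mathcal P$ has projective dimension $n-3$ on $X$.

\begin{corollary}\label{bundle}
There is a vector bundle $\V$ of rank $\rho\geq2$ on $Z$, with a deformation $\V_T$ on $Z\times\Spec T$ which is of Nagata type on $X$ and has determinant $\O_Z(\ell)$ for some $\ell\in\Z$.
\end{corollary}

\begin{proof}
For $j\gg0$, choose a surjection onto $\F_T$ from a sum of copies of $\O_Z(-j)\otimes T$. Its kernel is flat over $T$, and is of Nagata type by \eqref{vanishing} and Lemma \ref{triangle}(a). After three such steps the kernel is locally free. Its rank can be increased by using redundant generators.
\end{proof}

\subsection{Curves of large genus}
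Fix a globally generated line bundle $A_0$ on $X$, and set
$$
A=A_0(e),\qquad L=A^{2}.
$$
We need a curve whose ideal is regular with respect to $A$, but on which $A$ has degree less than twice the genus. Determinantal curves in a threefold satisfy both conditions.

\begin{proposition}\label{curve}
For all $e\gg0$ one can choose a smooth connected curve $C=C_e\subset X$, of genus $g=g_e$, so that the following hold.
\begin{enumerate}[(a)]
\item $C$ has an embedded deformation $C_T\subset X\times\Spec T$ of Nagata type.
\item For every vector bundle $G$ on $X$, and all $e$ large with respect to $G$, we have $H^i(X,\I_C\otimes A\otimes G)=0$ for $i>0$ and $H^1(C,A\otimes G)=0$.
\item The number $t=h^0(C,A)$ satisfies $2\le t\le g$. The line bundle $\Lambda=L|_C\otimes\omega_C^{-1}$ has degree $2t$, is very ample, and has $H^1(\Lambda)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=\lfloor e/(\rho+\frac76)\rfloor$. For large $e$ the bundle $\V^*(k)$ is globally generated. By \cite{Kl}, a general map $\varphi\colon\V(-k)\to\O_Z^{\rho+1}$ degenerates along a smooth curve $C$, whose ideal $\I=\I_{C/Z}$ has the resolution
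\begin{equation}\label{resolution}
0\to\V(\ell-(\rho+1)k)\to\O_Z(\ell-\rho k)^{\rho+1}\to\I\to0.
\end{equation}
For $k\gg0$ the groups $H^0$ and $H^1$ of both $\I$ and $\I(1)$ vanish. In particular $C$ is nonempty and connected.

(a) Since $H^1(\V^*(k))=0$, the map $\varphi$ lifts to $\V_T(-k)$. The maximal minors of a lift define a flat family $C_T\subset Z\times\Spec T$. As $\det\V_T$ is constant, \eqref{resolution} extends over $T$ with $\V_T$ in place of $\V$. By \eqref{vanishing} and Lemma \ref{triangle}(b), the deformation $\I_T$ of the sheaf $\I$ is of Nagata type.

Now let $C_R\subset X\times\Spec R$ be any infinitesimal deformation of $C$. It lies in a unique deformation $Z_R$ of $Z$. Indeed, at each step the local equations of $Z$ lift to the ideal of $C_R$, and the resulting local deformations of $Z$ form a torsor under $N_{Z/X}\otimes\I=\I(1)^{n-3}$, which has no $H^0$ or $H^1$. The ideal of $C_R$ in $Z_R$ is a deformation of $\I$. By uniqueness, this construction takes $C_T$ to $\I_T$. So Lemma \ref{transfer} gives (a).

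(b) Since $e-(\rho+1)k\to\infty$, this follows from Serre vanishing, the resolution \eqref{resolution}, and the sequences $0\to\I_Z\to\I_C\to\I\to0$ and $0\to\I_C\to\O_X\to\O_C\to0$.

(c) By \eqref{resolution}, $\chi(\O_C(j))$ is a polynomial in $(j,k)$ with cubic part
$$
\frac{\deg Z}{6}\Big(j^3-(\rho+1)(j-\rho k)^3+\rho\big(j-(\rho+1)k\big)^3\Big)=\frac{\deg Z}{6}\,\rho(\rho+1)\big(3jk^2-(2\rho+1)k^3\big).
$$
Since $A_0\cdot C=O(k^2)$ and $\rho\geq2$, it follows that
$$
\lim_{e\to\infty}\frac{A\cdot C}{2g}=\frac{3(\rho+\frac76)}{2(2\rho+1)}<1.
$$
By (b) we get $t=A\cdot C+1-g\le g$, and $\deg\Lambda=2t$. Also $t\geq2$ because $A$ is very ample.

By adjunction, $\omega_C^{-1}=\wedge^2(\I/\I^2)\otimes\omega_Z^{-1}$. As $\I$ is locally generated by a regular sequence of length two, $\wedge^2(\I/\I^2)=\wedge^2\I$, which is a direct summand of $\I\otimes\I$. The tensor square of the resolution \eqref{resolution} resolves $\I\otimes\I$, because $\mathcal Tor_i^Z(\I,\I)=\mathcal Tor_{i+2}^Z(\O_C,\O_C)=0$ for $i>0$. After twisting by $L\otimes\omega_Z^{-1}(-2)$, its terms have no higher cohomology for $e\gg0$. Thus $H^1(\Lambda(-2))=0$. So $\Lambda(-1)$ is $0$-regular, which gives the remaining assertions.
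\end{proof}

From now on $e$ is large. Part (b) will only be applied to finitely many bundles $G$, all independent of $e$. In particular we assume that $\I_C\otimes A$ and $\I_C\otimes A\otimes A_0$ are $0$-regular, and then so is $\I_C\otimes L$.

\begin{lemma}\label{multiplication}
For every $x\in X$, the multiplication maps
$$
H^0(\I_C\otimes A)\otimes H^0(A)\to H^0(\I_C\otimes L),\qquad H^0(\I_C\otimes A)\otimes H^0(\I_x\otimes A)\to H^0(\I_x\I_C\otimes L)
$$
are surjective.
\end{lemma}

\begin{proof}
Let $\mathcal G=\I_C\otimes A\otimes A_0$, so that $\mathcal G(e)=\I_C\otimes L$. Applying Proposition \ref{curve}(b) to the kernel of $H^0(A_0)\otimes\O\to A_0$, we see that $H^0(\I_C\otimes A)\otimes H^0(A_0)$ surjects onto $H^0(\mathcal G)$. Since $\mathcal G$ is $0$-regular, the $\Sym U$-module $M=\bigoplus_{j\geq0}H^0(\mathcal G(j))$ is generated in degree $0$ with linear relations. This gives the first surjection.

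Let $\mathfrak p\subset\Sym U$ be the ideal of $x$. Then $M/\mathfrak pM$ is a module over a polynomial ring in one variable, again generated in degree $0$ with linear relations. Its torsion therefore lies in degree $0$, and its piece of degree $e$ injects into the fiber of $\mathcal G(e)$ at $x$. Hence $H^0(\I_x\mathcal G(e))=\mathfrak p_e\cdot H^0(\mathcal G)$, which gives the second surjection.
\end{proof}

\section{The Embedded Problem: A Wall Without a Flip}

Let $V=H^0(X,L)$, embed $X$ in $\P^N=\P(V^*)$, and let $Y=\bl_X\P^N$. We keep the curve $C$, the integer $t$ and the line bundle $\Lambda$ of Proposition \ref{curve}, and put $\Theta=tH-(t-1)E$. We will construct a curve $B\subset Y$ and check the three hypotheses of Theorem \ref{criterion} in turn.

\subsection{The rational curve}
Let $D=p_1+\dots+p_{2t}$ be the divisor of a general section $\delta$ of $\Lambda$.

\begin{lemma}\label{uniform}
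Let $D'\subset D$ consist of $t$ points. Then $D'$ imposes independent conditions on $H^0(C,A)$ and on $H^0(C,\omega_C)$, and the map taking differentials
$$
H^0(X,\I_D\otimes L)\to\bigoplus_{p\in D'}T_p^*X\otimes L
$$
is surjective. Moreover, $\I_D\otimes L$ is globally generated.
\end{lemma}

\begin{proof}
We have $H^0(C,A(-D))=H^1(C,A)^*=0$ and $H^0(\omega_C(-D))=H^1(\Lambda)^*=0$. So $D$ imposes $t$ conditions on $H^0(C,A)$, and $g\geq t$ conditions on $H^0(\omega_C)$. In each case some $t$ points of $D$ are independent. Since $\Lambda$ is very ample, the uniform position theorem \cite[Chapter III, \S1]{ACGH} shows that any $t$ points are.

The sequence $0\to\I_C\otimes L\to\I_D\otimes L\to\omega_C\to0$ is exact on global sections, and its outer terms are globally generated. This gives the last assertion. By the independence for $\omega_C$, it also shows that the derivatives along $C$ at $D'$ can be prescribed. The derivatives normal to $C$ can then be corrected one point at a time, using products $uu'$ where $u\in H^0(\I_C\otimes A)$ and $u'\in H^0(X,A)$ vanishes at all points of $D'$ but one.
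\end{proof}

Define $v_i\in V^*$ by $v_i(u)=\Res_{p_i}(u|_C/\delta)$. This vector represents the point $p_i\in\P^N$. Since $V\to H^0(\omega_C(D))$ is surjective, the only linear relation among the $v_i$ is $\sum v_i=0$. So they span a subspace $\Pi$ of dimension $2t-1$, and $\P(\Pi)\cap X=D$ as schemes by Lemma \ref{uniform}.

Choose general $c_1,\dots,c_{2t}\in\C$. The vector valued form
\begin{equation}\label{form}
F(x)\,dx=\sum_{i=1}^{2t}\frac{v_i}{x-c_i}\,dx
\end{equation}
identifies $\Pi^*$ with $H^0(\P^1,\omega_{\P^1}(\sum c_i))$. It thus embeds $\P^1$ in $\P(\Pi)$ as a rational normal curve of degree $2t-2$, sending $c_i$ to $p_i$. Let $B\subset Y$ be its strict transform. Then
$$
H\cdot B=2t-2,\qquad E\cdot B=2t,\qquad\Theta\cdot B=0.
$$

\begin{proposition}\label{normal}
The summands of $N_{B/Y}$ have degrees in $\{0,-1,-2\}$.
\end{proposition}

\begin{proof}
The curve $B$ lies in the strict transform $\widetilde\Pi=\bl_D\P(\Pi)$. The normal bundle of the rational normal curve in $\P(\Pi)$ is $\O(2t)^{2t-3}$, so $N_{B/\widetilde\Pi}$ is trivial. It remains to show that $\mathcal Q=N_{\widetilde\Pi/Y}|_B$ satisfies $H^1(\mathcal Q(1))=H^0(\mathcal Q(-1))=0$.

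The normal bundle of $\P(\Pi)$ in $\P^N$ pulls back to $(V^*/\Pi)\otimes\omega_{\P^1}(\sum c_i)$ on $B$. Let $W_i\subset V^*/\Pi$ be the image of the tangent space of $X$ at $p_i$. In a chart of the blow-up, the normal directions of $\P(\Pi)$ which are tangent to $X$ are unchanged, and the others are multiplied by the equation of $E$. So $\mathcal Q$ is the subsheaf of forms whose residue at each $c_i$ lies in $W_i$. It contains $(V^*/\Pi)\otimes\omega_{\P^1}$ with finite colength, and therefore $H^1(\mathcal Q(1))=0$.

A section of $\mathcal Q$ vanishing at $\infty$ is given by residues $w_i\in W_i$ with
$$
\sum w_i=\sum c_iw_i=0.
$$
By Lemma \ref{uniform}, any $t$ of the subspaces $W_i$ are independent. Hence this linear system has only the zero solution when $t$ of the $c_i$ equal $0$ and the others equal $1$. The same then holds for general $c_i$.
\end{proof}

\subsection{Its deformations}
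A deformation of $B$ preserves the linear relation among the points $p_i$. We show that this forces the whole curve $C$ to deform with them.

\begin{proposition}\label{deformations}
The curve $B\subset Y$ has an embedded deformation of Nagata type.
\end{proposition}

\begin{proof}
Since $H^1(\Lambda)=0$, the section $\delta$ lifts to a section of $L\otimes\omega_{C_T/T}^{-1}$. Its zero scheme $D_T\subset C_T$ consists of $2t$ disjoint sections. The residues along them lift the $v_i$ to $V^*\otimes T$, and their sum is still zero. Formula \eqref{form} now embeds $\P^1_T$ in $\P^N_T$. The preimage of $X$ contains the sections $x=c_i$, and equals their union by flatness and Nakayama's lemma. As this is a Cartier divisor, the embedding lifts to a deformation $B_T$ of $B$ in $Y$.

Conversely, let $B_R\subset Y\times\Spec R$ be a deformation over an Artin ring. Then $B_R\cong\P^1_R$ meets $E$ in $2t$ disjoint sections, and $H|_{B_R}$ is isomorphic to the sheaf of forms with simple poles along them. So the map to $\P^N$ is given by a $V^*$-valued form. Its residues represent $2t$ points of $X(R)$, which make up a deformation $D_R$ of $D$, and they sum to zero. We will recover a deformation of $C$ from $D_R$.

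Fix $w\geq n$, independent of $e$, such that $H^i(\O_X(j))=0$ for $i>0$ and $j\geq w-n$. For $j=0,\pm w$, let $J_j$ and $Q_j$ be the kernel and image of the evaluation map
$$
H^0(X,A(j))\otimes R\to H^0(D_R,A(j))\cong R^{2t}.
$$
The relation among the residues says that $Q_j$ and $Q_{-j}$ are orthogonal for a perfect pairing. Modulo $\m$, the evaluation map has kernel $H^0(\I_C\otimes A(j))$ and rank $t+j\deg C$. This follows from Proposition \ref{curve}(b), since $H^0(C,A(j)(-D))=H^1(C,A(-j))^*=0$. Choose direct summands $Q'_j$ of $R^{2t}$ of these ranks with $Q'_j\subset Q_j$. The ranks for $j$ and $-j$ add up to $2t$, so
$$
Q_j\subset(Q'_{-j})^\perp=Q'_j.
$$
Hence $Q_j$ is a direct summand. It follows that $J_j$ is a direct summand lifting $H^0(\I_C\otimes A(j))$, and that its formation commutes with base change.

Let $C_R$ be the zero scheme of $J_0$. Its closed fiber is $C$. To prove that it is flat, we must lift the relations among the generators, that is, the local sections of
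$$
\mathcal K=\ker\big(H^0(\I_C\otimes A)\otimes\O_X\to\I_C\otimes A\big).
$$
Since $\I_C\otimes A$ is $0$-regular, our choice of $w$ makes $\mathcal K$ $w$-regular, so it suffices to lift $H^0(\mathcal K(w))$. The multiplication map $J_0\otimes H^0(\O_X(w))\to J_w$ is a map of free modules which is surjective modulo $\m$. Its kernel therefore surjects onto $H^0(\mathcal K(w))$, as required.

We have obtained a deformation of $C$ over the hull of $B$. For the family $B_T$, the summand $J_0$ contains the summand $H^0(\I_{C_T}\otimes A)$ of the same rank, so the construction returns $C_T$. Now apply Lemma \ref{transfer} and Proposition \ref{curve}(a).
\end{proof}

\subsection{The contraction}
Let $G$ be a vector bundle of rank $r$ on $X$. Given $rt$ sections $u_a$ of $A\otimes G$ and $rt$ sections $u'_b$ of $A\otimes G^*$, consider the form of degree $rt$ on $V^*$
\begin{equation}\label{determinant}
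F\mapsto\det\big(F\langle u_a,u'_b\rangle\big)_{a,b}.
\end{equation}
The matrix has rank at most $r$ along $X$, so the form vanishes there to order at least $r(t-1)$. It is therefore a section of $r\Theta$ on $Y$.

Let $\Delta$ be the section obtained from $G=\O$ and sections $u_a=u'_a$ lifting a basis of $H^0(C,A)$. By Lemma \ref{uniform}, $\Delta(v_1+\dots+v_t)\neq0$. So $\Delta$ is nonzero at the point $F(0)$ of \eqref{form}, which is a general point of $\Pi$. Since $\Theta\cdot B=0$, the curve $B$ lies in the open set
$$
Y^\circ=\{\Delta\neq0\}\subset Y.
$$
Let $\Phi\subset Y^\circ$ be the common zero set of all regular functions on $Y^\circ$ that vanish on $B$. Finitely many of them suffice, so $\Phi$ is a fiber of a morphism to an affine space. Our aim is to show that $B$ is a connected component of $\Phi$.

The linear span $\P_C=\P(H^0(C,L)^*)$ of $C$ meets $X$ in the scheme $C$. Its strict transform in $Y$ is $Y_C=\bl_C\P_C$.

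\begin{lemma}\label{span}
$\Phi\subset Y_C$.
\end{lemma}

\begin{proof}
In the determinant defining $\Delta$, replace one of the $u_a$ by a section $u\in H^0(\I_C\otimes A)$, and take the $u'_b$ arbitrary. The result vanishes on $B$. Its ratio with $\Delta$ is regular on $Y^\circ$, so it vanishes on $\Phi$.

Suppose first that $[F]\in\Phi\setminus E$. The $t$ functionals $F(u_a\,\cdot\,)$ on $H^0(A)$ are independent, and $F(u\,\cdot\,)$ lies in the span of any $t-1$ of them. Hence $F(u\,\cdot\,)=0$. By Lemma \ref{multiplication}, $F$ annihilates $H^0(\I_C\otimes L)$, that is, $[F]\in\P_C$.

A point of $E$ is given by $x=[v]\in X$ and a vector $F\in V^*$ taken modulo the affine tangent space $\widehat T_xX=H^0(\I_x^2\otimes L)^\perp$. The value there of a section of $\Theta$ is the coefficient of $\epsilon^{t-1}$ in its value at $v+\epsilon F$. If $u_a$ and $u'_b$ vanish at $x$ for $a,b\geq2$, the value of \eqref{determinant} is
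$$
v(u_1u'_1)\,\det\big(F(u_au'_b)\big)_{a,b\geq2}.
$$
Suppose that the point lies in $\Phi$. After a change of basis, the sections defining $\Delta$ satisfy $u_a(x)=0$ for $a\geq2$, and both factors above are nonzero for $\Delta$. Replacing $u_1$ by $u$ shows that $u(x)=0$, so $x\in C$. Replacing each of the other $u_a$ by $u$ shows, as before, that $F(u\,\cdot\,)$ vanishes on $H^0(\I_x\otimes A)$. By Lemma \ref{multiplication}, $F$ annihilates
$$
H^0(\I_x\I_C\otimes L)=H^0(\I_C\otimes L)\cap H^0(\I_x^2\otimes L).
$$
So $F\in H^0(C,L)^*+\widehat T_xX$, which means that the point lies in $Y_C$.
\end{proof}

We now use the modular description of $Y_C$ from \cite[\S\S1, 3]{Th}, which applies because $g\geq2$ and $\deg\Lambda\geq3$. We have $\P_C=\P(H^1(\Lambda^{-1}))$, and $Y_C$ is the space $M_1$ of that paper. It carries a universal family of pairs $(\E_y,s_y)$, where $\E_y$ is a rank two bundle on $C$ with determinant $\Lambda$ and $s_y$ is a nonzero section. Distinct points give nonisomorphic pairs. Off the exceptional divisor, the pair is the extension $0\to\O_C\to\E_y\to\Lambda\to0$ with class $y$. Every pair whose bundle is stable and whose section has at most one zero, counted with multiplicity, belongs to $Y_C$.

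Put $\U_y=\E_y\otimes\omega_C\otimes A^{-1}$. For $y=[F]\notin E$ we have an extension
\begin{equation}\label{extension}
0\to\omega_C\otimes A^{-1}\to\U_y\to A|_C\to0,
\end{equation}
whose coboundary $H^0(C,A)\to H^0(C,A)^*$ has determinant $\Delta(F)$.

\begin{lemma}\label{pencil}
There is a stable bundle $\E$ such that $B=\{y\in Y_C\colon\E_y\cong\E\}$. The bundle $\U=\E\otimes\omega_C\otimes A^{-1}$ has no cohomology.
\end{lemma}

\begin{proof}
Let $\E^*\subset\O_C^2$ be the sheaf of pairs $(f_0,f_1)$ with $f_0(p_i)+c_if_1(p_i)=0$ for all $i$. Then $\det\E=\Lambda$, and $\E$ has the pencil of sections $s_x\colon(f_0,f_1)\mapsto f_0+xf_1$, $x\in\P^1$. The section $s_{c_i}$ has one simple zero, at $p_i$, and the other members of the pencil have none. If $x\in\C$ differs from all $c_i$, a local solution of $f_0+xf_1=1$ in $\E^*$ has $f_1(p_i)=1/(x-c_i)$. The extension class of $(\E,s_x)$ is the image of these values under $H^0(\O_D)\to H^1(\O_C(-D))$, which is $F(x)$. Since $\Delta(F(x))\neq0$, the bundle $\U$ has no cohomology. In particular $\E$ is semistable.

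Suppose that $\E^*$ has a line subbundle of degree $-t$. Its saturation in $\O_C^2$ has degree $-a$ with $0\le a\le t$, and defines a map $C\to\P^1$ of degree $a$. At $t+a$ of the points $p_i$, the fiber of the saturation must be the line $f_0+c_if_1=0$. So the map determines $t+a$ of the $c_i$. The tangent space to the scheme of such maps is the space of sections of a line bundle of degree $2a\le2g$. By Clifford's theorem and Riemann--Roch, it has dimension at most $a+1<t+a$. This is impossible for general $c_i$, so $\E$ is stable. It follows that all pairs $(\E,s_x)$ lie in $Y_C$, and that they form the curve $B$.

It remains to see that $h^0(\E)=2$. Let $e_i\in H^1(\O_C)=H^0(\omega_C)^*$ be an evaluation functional at $p_i$. The inclusion $\O_C^2\subset\E$ identifies $H^0(\E)/\C^2$ with the space of solutions $\mu\in\C^{2t}$ of $\sum\mu_ie_i=\sum c_i\mu_ie_i=0$. Any $t$ of the $e_i$ are independent by Lemma \ref{uniform}, so this space is zero for general $c_i$, as in Proposition \ref{normal}.
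\end{proof}

\begin{proposition}\label{contraction}
$B$ is a connected component of $\Phi$.
\end{proposition}

\begin{proof}
Let $\Omega\subset Y_C\cap Y^\circ$ be the open neighborhood of $B$ on which $\U_y$ has no cohomology. To $y\in\Omega$ we attach the Kronecker module $K_y$ given by
$$
K_1\otimes U\to K_2,\qquad K_j=H^0(\U_y(j)).
$$
Choose $h_0,h_1\in U$ without common zeros on $C$. The direct image of $\U_y$ under $(h_0:h_1)$ is a sum of copies of $\O_{\P^1}(-1)$. Hence
$$
\bigoplus_jH^0(\U_y(j))=K_1\otimes\C[h_0,h_1],\qquad K_2=h_0K_1\oplus h_1K_1.
$$
So $K_y$ determines this graded $\Sym U$-module, and therefore determines $\U_y$. Every submodule $(K'_1,K'_2)$ of $K_y$ has $\dim K'_2\geq2\dim K'_1$. If equality holds, then $K'_1\otimes\C[h_0,h_1]$ is a $\Sym U$-submodule, and gives a subsheaf of $\U_y$ with $\chi=0$. Thus every $K_y$ is semistable in the sense of King \cite{Ki}, and the module $K$ attached to the points of $B$ is stable, since $\U$ is.

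For a matrix of linear forms $M\colon\O_X(1)^{2r}\to\O_X(2)^r$, let $\theta_M$ be the determinant of the induced map $K_1^{2r}\to K_2^r$. By \cite{DW,SV}, the $\theta_M$ span the semi-invariants of their weight. We take $r$ to be a multiple of $n$, so divisible that the $\theta_M$ embed King's moduli space of semistable modules in a projective space. We now show that, for general $M$, ratios of these determinants extend to $Y$.

Call $M$ \emph{good} if it is surjective on $X$, and if its kernel $G$ and the dual $G^*$ both satisfy
$$
H^1(X,\I_C\otimes A\otimes-)=H^1(C,A\otimes-)=0.
$$
This is an open condition. For $r=n$ a general matrix is surjective. Fix one, independently of $e$. It is good by Proposition \ref{curve}(b), and so are its direct sums. Hence a general $M$ is good.

For good $M$, the bundle $G$ has rank $r$ and trivial determinant. So $H^0(C,A\otimes G)$ and $H^0(C,A\otimes G^*)$ have dimension $rt$, and bases of them lift to $X$. Let $\Delta_M\in H^0(Y,r\Theta)$ be the corresponding determinant \eqref{determinant}. Consider the universal extension \eqref{extension} over the vector space $H^0(C,L)^*$, and the canonical section of the line bundle
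$$
\det R\Gamma(\U_y\otimes G)^{-1}\cong\mathcal D^{r},\qquad\mathcal D=\det R\Gamma(\U_y(2))\otimes\det R\Gamma(\U_y(1))^{-2}.
$$
Computed from \eqref{extension}, this section is $\Delta_M$. Computed from $0\to G\to\O(1)^{2r}\to\O(2)^r\to0$, it is $\theta_M$ wherever $\U_y$ has no cohomology. On a vector space $\mathcal D$ is trivial and all units are constant. Therefore, for good $M$ and $M'$, the rational functions $\theta_M/\theta_{M'}$ and $\Delta_M/\Delta_{M'}$ on $Y_C$ agree up to a nonzero constant, as long as $\theta_{M'}\not\equiv0$.

Fix a good $M'$ with $\theta_{M'}(K)\neq0$. Then $\Delta_{M'}$ is nonzero at the general point of $B$, and hence on all of $B$. Shrink $\Omega$ so that neither $\theta_{M'}$ nor $\Delta_{M'}$ vanishes on it. Let $y\in\Phi\cap\Omega$. The functions $\Delta_M/\Delta^r$ are regular on $Y^\circ$, so they are constant on $\Phi$. Hence $\theta_M/\theta_{M'}$ takes the same value at $K_y$ and at $K$ for all good $M$, and by continuity for all $M$. Thus $K_y$ and $K$ give the same point of the moduli space. As $K$ is stable, $K_y\cong K$. Then $\E_y\cong\E$, and $y\in B$ by Lemma \ref{pencil}. Together with Lemma \ref{span}, this shows that $B$ is open in $\Phi$.
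\end{proof}

\subsection{The main theorem}
All the hypotheses of Theorem \ref{criterion} have now been verified.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety with $\dim X\geq3$ and let $\mathcal A$ be an ample line bundle. For every sufficiently large even integer $d$, the blow-up $Y=\bl_X\P^N$ of the embedding given by $|\mathcal A^{d}|$ has the following properties.
\begin{enumerate}[(a)]
\item $Y$ is not a Mori dream space, and the symbolic Rees algebra $\bigoplus_{a\geq0}I_X^{(a)}$ of the homogeneous ideal of $X$ is not Noetherian.
\item One of the walls $\Theta=tH-(t-1)E$, $t\geq 2$, cannot be crossed: there is no normal projective variety, isomorphic to $Y$ in codimension one, on which $\Theta$ and $\Theta-\epsilon H$ are both semiample for some rational $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $b$ such that $\mathcal A^i$ is very ample for all $i\geq b$, and put $\O(1)=\mathcal A^b$. Then $\mathcal A^{d/2}=A_0(e)$, where $A_0$ is one of the finitely many bundles $\mathcal A^i$ with $b\le i<2b$. So for $d\gg0$ the constructions above apply to $L=\mathcal A^d$. By Propositions \ref{normal}, \ref{deformations} and \ref{contraction} and Theorem \ref{criterion}, none of the algebras
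$$
\mathcal R_m=\bigoplus_{a\geq0}H^0(Y^\circ,-amH),\qquad m\geq1,
$$
is finitely generated.

Suppose that the Cox ring of $Y$ is finitely generated. Then so is its localization at $\Delta$, and so is the subring of this localization whose degrees lie in the monoid generated by $-H$. That subring is $\mathcal R_1$, a contradiction. Thus $Y$ is not a Mori dream space \cite[Proposition 2.9]{HK}. Since $H^0(Y,mH-aE)=(I_X^{(a)})_m$ for $a\geq0$, the Cox ring is generated by the symbolic Rees algebra and the section defining $E$. So the symbolic Rees algebra is not finitely generated, and being graded, it is not Noetherian. This proves (a).

Suppose that a variety as in (b) exists, and take $m$ sufficiently divisible. By \cite[Lemma 2.8]{HK}, the ring
$$
\bigoplus_{i,j\geq0}H^0\big(Y,im\Theta+jm(\Theta-\epsilon H)\big)
$$
is finitely generated. Inverting $\Delta^m$ and taking the part with $i+j=0$ gives $\mathcal R_{m\epsilon}$, which is then finitely generated. This is again a contradiction.
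\end{proof}

\begin{remark}
The integer $t$ produced by the proof has order $d^3$. The theorem makes no claim about how many of the earlier flips exist.
\end{remark}

\begin{remark}
Two cases are not covered. We do not treat odd $d$, because the section $\Delta$ is built from a square root of $L$. Nor does the argument apply to surfaces: the threefold $Z$ is needed both for the vanishing \eqref{vanishing} and for the curves of Proposition \ref{curve}. In particular, Theorem \ref{main} does not bear on Bertram's conjecture for Veronese surfaces in \cite{Mar}.
\end{remark}

\end{document}
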